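# Truncation of Boson-Related Hamiltonians: Optimal Cutoffs, Subquadratic Growth, and Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

A digital simulation of spins or fermions coupled to bosons can keep only finitely many levels of each mode. For $N$ modes that start with at most $\Lambda_0$ bosons each, Peng *et al.* showed that a cutoff $\sqrt{\widetilde\Lambda}=\sqrt{\Lambda_0}+\mathcal O(\chi t\log(N\Lambda_0\chi t/\epsilon))$ reproduces the evolution for time $t$ with error $\epsilon$, where $\chi$ measures the coupling. We strengthen this result in two ways. (1) Under the same conditions, $\sqrt{\widetilde\Lambda}\ge\sqrt{\Lambda_0}+\chi t/2+\sqrt{\ln(2\sqrt N/\epsilon)}+9$ suffices, and the coefficient of each of the first three terms is optimal. (2) For the Holstein and Hubbard–Holstein models on any graph of bounded degree, the term linear in $t$ can be replaced by $t^{2/3}$, up to logarithms. The cutoff then grows as $t^{4/3}$ instead of $t^2$. The exponent $2/3$ is optimal among bounds that are uniform in $\Lambda_0$.

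## I. Introduction

Phonons, photons and harmonic baths have infinite-dimensional state spaces, so each mode must be cut off before it can be stored on a computer. The cutoff fixes the size of the bosonic registers. It also fixes the norms of the Hamiltonian terms, and through them the cost of most simulation algorithms. It is therefore useful to know the smallest cutoff that guarantees a given accuracy.

Energy conservation gives cutoffs that are polynomial in the system size and the inverse error [1], and such estimates have recently been tightened [2]. Computable error bars are also available for harmonic baths [3]. Tong *et al.* [4] obtained a polylogarithmic dependence on $N/\epsilon$ for a broad class of models by chaining short-time Dyson expansions. Peng *et al.* [5] refined that argument to

$$
\sqrt{\widetilde\Lambda}=\sqrt{\Lambda_0}+\mathcal O\!\left(\chi t\log\frac{N\Lambda_0\chi t}{\epsilon}\right)\tag{1}
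$$

and allowed for time dependence. To our knowledge, Eq. (1) is still the best bound for the whole class.

Later work treats more specific settings. Chen and Cai [6] consider linearly coupled modes that start in the vacuum. With $k$ levels per mode, they bound the reduced-state error by $N(\chi t)^k/\sqrt{k!}$ in our notation. Other results concern perturbative estimates for gauge fields [7], low-energy states of U(1) gauge theory [8], and thermal states of the Holstein model [9].

Two questions remain. The first is whether the logarithm in Eq. (1) has to multiply the time. We show that it does not, and we find the sharp coefficients. The second concerns the growth $\widetilde\Lambda\sim t^2$. A resonantly driven oscillator attains it [4], but a phonon in the Holstein model is driven by electrons whose motion it also affects. We show that this feedback lowers the bound to $t^{4/3}$, with only logarithmic dependence on $N/\epsilon$.

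Several of our tools are well established. Exponential weights go back to Combes and Thomas and to Agmon [10], and they are applied to truncation in Refs. [8, 11]. We also use IMS localization [12] and the Lang–Firsov transformation [13]. The suppression of tunnelling by a strongly oscillating field is familiar from dynamic localization [14] and from the Rabi model [15], whose spectral asymptotics enter our last lower bound. The main new step is to turn this suppression into a many-body estimate whose constants do not depend on the system size.

Section II treats the general class and proves Theorems 2 and 3. Section III treats Holstein-type models and proves Theorems 7 and 8. Section IV lists what is left open, and two appendices contain supporting calculations.

## II. Error Analysis for General Boson-Related Hamiltonians

We follow one weighted norm through the whole evolution, which avoids the loss incurred at every step of a chained expansion. Multiple modes and time dependence are included from the start.

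### A. Technical conditions

Consider $N$ modes coupled to a finite-dimensional matter system. Let $\Pi^{(j)}_S$ project onto occupations $n_j\in S$, and put $P_\Lambda=\prod_j\Pi^{(j)}_{[0,\Lambda]}$. We drop the index $j$ when the mode is fixed. The Hamiltonian $H(\tau)$ is symmetric on states of finite occupation and has piecewise continuous matrix elements.

As in Refs. [4, 5], we assume that for each mode $H=H_w+H_r$, where

$$
\begin{aligned}
\Pi_\lambda H_w\Pi_{\lambda'}&=0\quad(|\lambda-\lambda'|>1),\\
\|H_w\Pi_{[0,\Lambda]}\|&\le\chi(\tau)\sqrt{\Lambda+1},\\
[H_r,\Pi_\lambda]&=0 .
\end{aligned}\tag{2}
$$

This is the growth exponent $r=1/2$ for which Eq. (1) is derived. Replacing $H_w$ by $\frac12[H_w-(-1)^nH_w(-1)^n]$ moves its diagonal blocks into $H_r$ and preserves Eq. (2). We may therefore take

$$
H_w=\sum_\lambda(A_\lambda+A_\lambda^\dagger),\qquad A_\lambda=\Pi_{\lambda+1}H\Pi_\lambda .
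$$

We call the coupling *linear* if $\|A_\lambda\|\le\frac12\chi\sqrt{\lambda+1}$. This holds for the spin-boson model, and for the Holstein model with $\chi=2g\omega$.

Let $U(t)$ and $\widetilde U(t)$ be generated by $H$ and by $\widetilde H=P_{\widetilde\Lambda}HP_{\widetilde\Lambda}$, where $\widetilde\Lambda\ge\Lambda_0$. The conditions above pass from $H$ to $\widetilde H$. For $0<\epsilon\le1$ we write

$$
\mathcal E=\big\|\big(U(t)-\widetilde U(t)\big)P_{\Lambda_0}\big\|,\qquad X=X(t)=\int_0^t\chi(\tau)\,d\tau,\qquad L=\ln\frac{2\sqrt N}{\epsilon}.
$$

In all upper bounds, the initial state $\psi_0$ is a unit vector in the range of $P_{\Lambda_0}$.

### B. State truncation

We need positive numbers $w_\lambda$ such that, for $H$ and all its truncations,

$$
\Big\|\sum_\lambda w_\lambda(A_\lambda-A_\lambda^\dagger)\Big\|\le\chi .\tag{3}
$$

The $A_\lambda$ have mutually orthogonal domains and mutually orthogonal ranges. For linear coupling, $w_\lambda=(\lambda+1)^{-1/2}$ therefore works. Under Eq. (2) alone, Appendix A constructs weights with

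$$
w_\lambda\ge\frac{\vartheta_\lambda}{\sqrt{\lambda+1}},\qquad \frac16\le\vartheta_\lambda\le1,\qquad\sum_{\lambda\ge0}\frac{1-\vartheta_\lambda}{\sqrt{\lambda+1}}\le2c_0,\tag{4}
$$

where $c_0=8$. For linear coupling, Eq. (4) holds with $\vartheta_\lambda=1$ and $c_0=0$.

Fix $\mu>0$ and define an increasing function $\phi$ by

$$
\phi(\Lambda_0)=0,\qquad\phi(\lambda+1)-\phi(\lambda)=\operatorname{arsinh}(\mu w_\lambda).
$$

Since $H_r$ commutes with $\phi(n)$,

$$
e^{-\phi(n)}\big[H,e^{2\phi(n)}\big]e^{-\phi(n)}=-2\mu\sum_\lambda w_\lambda(A_\lambda-A_\lambda^\dagger).\tag{5}
$$

Let $\psi_M$ evolve from $\psi_0$ under the finite matrix $P_MHP_M$, with $M\ge\Lambda_0$. By Eqs. (3) and (5), the logarithmic derivative of $\|e^{\phi(n_j)}\psi_M\|^2$ is at most $2\mu\chi$. Hence $\|e^{\phi(n_j)}\psi_M\|\le e^{\mu X}$.

To remove the auxiliary cutoff, note that

$$
\|(I-P_M)H\psi_M\|^2\le\sum_j\|A^{(j)}_M\psi_M\|^2\le N\chi^2(M+1)e^{2\mu X-2\phi(M)} .
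$$

This tends to zero because $\phi(M)$ grows at least as a multiple of $\sqrt M$. By Duhamel's formula the $\psi_M$ converge. Moreover, any norm-preserving solution $\psi$ of the Schrödinger equation with initial state $\psi_0$ has $\langle\psi_M|\psi\rangle\to1$. The limit is thus $U(t)\psi_0$, and Fatou's lemma gives the following.

**Lemma 1 (Weighted state truncation).** *Under Eq. (2), for every mode $j$ and all $\mu>0$ and $t\ge0$,*

$$
\|e^{\phi(n_j)}U(t)P_{\Lambda_0}\|\le e^{\mu X(t)} .
$$

*The same inequality holds for every truncated evolution.*

### C. Hamiltonian truncation

Applying Duhamel's formula at the sharp cutoff would leave a prefactor that grows with $\widetilde\Lambda$. We avoid it by comparing the two evolutions through a soft cutoff. Set $\Phi=\phi(\widetilde\Lambda+1)$ and

$$
Z_j=\max\{0,\,1-e^{2\phi(n_j)-2\Phi}\},\qquad Z=\prod_jZ_j=ZP_{\widetilde\Lambda}.
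$$

Let $\psi=U\psi_0$ and $\widetilde\psi=\widetilde U\psi_0$. Then $Z\widetilde H\widetilde\psi=ZH\widetilde\psi$, so

$$
\frac{d}{d\tau}\langle\psi|Z|\widetilde\psi\rangle=i\langle\psi|[H,Z]|\widetilde\psi\rangle,\qquad
[H,Z]=\sum_j\Big(\prod_{k<j}Z_k\Big)[H,Z_j]\Big(\prod_{k>j}Z_k\Big).\tag{6}
$$

As in Eq. (5),

$$
e^{-\phi(n_j)}[H,Z_j]e^{-\phi(n_j)}=2\mu e^{-2\Phi}\sum_{\lambda\le\widetilde\Lambda}w_\lambda(A_\lambda-A_\lambda^\dagger).
$$

The sum is the compression by $\Pi_{[0,\widetilde\Lambda+1]}$ of the operator in Eq. (3). The factors $Z_k$ are contractions that commute with $\phi(n_j)$. Lemma 1 therefore bounds the derivative in Eq. (6) by $2N\mu\chi(\tau)e^{2\mu X(\tau)-2\Phi}$, whose integral is $Ne^{-2\Phi}(e^{2\mu X}-1)$.

At the two endpoints we use $0\le I-Z\le\sum_je^{2\phi(n_j)-2\Phi}$. Together with the Cauchy–Schwarz inequality and Lemma 1, this gives

$$
1-\langle\psi_0|Z|\psi_0\rangle\le Ne^{-2\Phi},\qquad|\langle\psi(t)|(I-Z)|\widetilde\psi(t)\rangle|\le Ne^{2\mu X-2\Phi}.
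$$

The three contributions add up to $|1-\langle\psi|\widetilde\psi\rangle|\le2Ne^{2\mu X-2\Phi}$. Since $\|\psi-\widetilde\psi\|^2=2\operatorname{Re}(1-\langle\psi|\widetilde\psi\rangle)$, we obtain

$$
\mathcal E\le2\sqrt N\,e^{\mu X-\Phi},\qquad\Phi=\sum_{\lambda=\Lambda_0}^{\widetilde\Lambda}\operatorname{arsinh}(\mu w_\lambda).\tag{7}
$$

We next estimate $\Phi$. Concavity gives $\operatorname{arsinh}(\vartheta x)\ge\operatorname{arsinh}x-(1-\vartheta)x$ for $x\ge0$ and $0\le\vartheta\le1$. The function $\operatorname{arsinh}(\mu/\sqrt x)$ has the antiderivative $x\operatorname{arsinh}(\mu/\sqrt x)+\mu\sqrt{x+\mu^2}$, so

$$
\int_0^\infty\Big(\frac\mu{\sqrt x}-\operatorname{arsinh}\frac\mu{\sqrt x}\Big)dx=\mu^2,
$$

with a nonnegative integrand. It follows from Eq. (4) that

$$
\Phi\ge\int_{\Lambda_0+1}^{\widetilde\Lambda+2}\operatorname{arsinh}\frac{\mu}{\sqrt x}\,dx-2\mu c_0
\ge2\mu\Big(\sqrt{\widetilde\Lambda+2}-\sqrt{\Lambda_0+1}-c_0\Big)-\mu^2 .
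$$

With $d$ as defined below, the exponent in Eq. (7) is at most $\mu^2-2\mu d$. Choosing $\mu=d$ proves our first main result.

**Theorem 2 (Additive $N$-mode Hamiltonian truncation).** *Let $H(\tau)$ satisfy Eq. (2) for all $N$ modes. Put $c_0=8$, or $c_0=0$ if the coupling is linear. If*

$$
d:=\sqrt{\widetilde\Lambda+2}-\sqrt{\Lambda_0+1}-\frac X2-c_0>0,
$$

*then $\mathcal E\le2\sqrt N\,e^{-d^2}$. In particular, $\mathcal E\le\epsilon$ whenever*

$$
\sqrt{\widetilde\Lambda}\ \ge\ \sqrt{\Lambda_0}+\frac12\int_0^t\chi(\tau)\,d\tau+\sqrt{\ln\frac{2\sqrt N}{\epsilon}}+c_0+1 .\tag{8}
$$

For $\Lambda_0=\mathcal O(1)$ and $\chi t\ge1$, Eq. (1) asks for $\mathcal O(\chi^2t^2\log^2(N\chi t/\epsilon))$ levels. Equation (8) asks for $\mathcal O(\chi^2t^2+\log(N/\epsilon))$.

The constants are also small. For one mode in the vacuum with $X=20$, Ref. [6] reports that its bound needs 1093 levels to certify a trace-norm error of $10^{-2}$. Theorem 2 with $\epsilon=1/200$ requires $\widetilde\Lambda+2\ge(11+\sqrt{\ln400})^2$, which is 180 levels.

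Equation (7) also covers very short times. Put $k=\widetilde\Lambda+1-\Lambda_0$ and $\mu=k/X$. The inequalities $\operatorname{arsinh}x\ge\ln2x$ and $\vartheta_\lambda\ge1/6$ then give the factorial decay

$$
\mathcal E\le2\sqrt N\left(\frac{3eX\sqrt{\widetilde\Lambda+1}}{k}\right)^k .
$$

### D. Optimality of the cutoff

A truncated evolution never leaves the range of $P_{\widetilde\Lambda}$. Therefore

$$
\mathcal E\ge\|(I-P_{\widetilde\Lambda})U(t)P_{\Lambda_0}\| .\tag{9}
$$

We apply this to $H=\frac\chi2\sum_j(b_j+b_j^\dagger)$, which consists of $N$ copies of the example in Ref. [4]. Its evolution displaces each mode by $-iX/2$.

The occupation $Y$ of a coherent state of modulus $a$ is Poisson distributed with mean $a^2$. Chebyshev's inequality gives $\Pr(|\sqrt Y-a|\ge5)\le1/25$. Prepare the first mode in $|{-ia}\rangle$ with $a=\max\{0,\sqrt{\Lambda_0}-5\}$, and the others in the vacuum. Projecting with $P_{\Lambda_0}$ changes this vector by at most $1/5$. If $\sqrt{\widetilde\Lambda}\le\sqrt{\Lambda_0}+X/2-10$, Eq. (9) then gives $\mathcal E\ge(\sqrt{24}-1)/5>1/2$.

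Next, start from the vacuum and suppose that $\mathcal E\le\epsilon\le1/2$. Let $\sqrt{\widetilde\Lambda}-X/2\to d$ along a sequence $X\to\infty$. By the central limit theorem, each mode exceeds the cutoff with limiting probability $p$, the standard normal tail beyond $2d$.

The modes are independent, so $(1-p)^N\ge1-\epsilon^2$. Hence $p\le2\epsilon^2/N=8e^{-2L}\le1/2$, and in particular $d\ge0$. On the other hand, $p\ge e^{-(2d+1)^2/2}/\sqrt{2\pi}$. Thus $(d+\frac12)^2\ge L-2$, which implies $d\ge\sqrt L-2$.

**Theorem 3 (Lower bound for the general class).** *For $H=\frac\chi2\sum_j(b_j+b_j^\dagger)$, every cutoff with $\mathcal E\le\epsilon\le1/2$ obeys*

$$
\sqrt{\widetilde\Lambda}>\sqrt{\Lambda_0}+\frac{\chi t}2-10 .
$$

*For fixed $N$, $\epsilon$ and $\Lambda_0$, such cutoffs also obey*

$$
\liminf_{t\to\infty}\Big(\sqrt{\widetilde\Lambda}-\frac{\chi t}2\Big)\ge\sqrt{\ln\frac{2\sqrt N}\epsilon}-2 .
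$$

Consequently, none of the first three coefficients in Eq. (8) can be lowered. A slower growth in time requires more information about the Hamiltonian.

## III. Error Analysis for Holstein-Type Hamiltonians

A Holstein phonon gains amplitude only while the charge on its site oscillates. A large difference between the amplitudes of neighbouring phonons suppresses the hopping between their sites. When the amplitudes are nearly equal, hopping is not suppressed, but its effects on the two phonons cancel to first order. We use a weight that captures both facts.

### A. Technical conditions

We consider

$$
H(\tau)=\sum_eh_e(\tau)V_e+\omega\sum_{j=1}^N\big[b_j^\dagger b_j+g\,q_j(b_j+b_j^\dagger)\big],\qquad\omega,g>0,\tag{10}
$$

where the first sum is Hermitian and acts on the matter system. We choose units in which $\omega=1$ and impose four conditions.

- **(a)** The charges $q_j$ are commuting Hermitian matter operators with $\|q_j\|\le2$.
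- **(b)** $\|V_e\|\le1$ and $[q_j,V_e]=\delta_{ej}V_e$ with $\delta_{ej}\in\{0,\pm1\}$. The set $B_e=\{j:\delta_{ej}\ne0\}$ has at most two elements.
- **(c)** Each $j$ lies in at most $z$ of the sets $B_e$. Each $V_e$ commutes with all but at most $z$ of the $V_{e'}$.
- **(d)** The $h_e$ are continuously differentiable, with $|h_e|,|\dot h_e|\le J$.

These conditions hold for the Holstein and Hubbard–Holstein models on any graph of bounded degree, with $q_j$ the local fermion number. They also hold for spin-$\frac12$ models with bounded-degree two-body interactions and one oscillator per spin. Below, $C$, $c$ and $\kappa_0$ denote positive constants that depend only on $g$, $J$ and $z$. The values of $C$ and $c$ may change from line to line.

Let $D(\beta)=e^{\beta b^\dagger-\bar\beta b}$, and let $S=\prod_jD_j(gq_j)$ be the Lang–Firsov unitary [13]. Conjugation by $S$ turns the second sum in Eq. (10) into $\sum_j(n_j-g^2q_j^2)$. We count the terms $-g^2q_j^2$ among the $h_eV_e$, with $B_e=\emptyset$, which only changes $J$ and $z$. The state $\varphi(\tau)=e^{i\tau\sum_jn_j}S\,U(\tau)\psi_0$ then evolves under the bounded Hamiltonian

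$$
K=\sum_eK_e,\qquad K_e(\tau)=h_e(\tau)V_e\otimes W_e(\tau),\qquad W_e(\tau)=\prod_{j\in B_e}D_j(g\delta_{ej}e^{i\tau}).
$$

### B. State truncation

Fix $0<\kappa\le1$ and an angle $\theta$, and define

$$
Q_j=e^{-i\theta}b_j+e^{i\theta}b_j^\dagger,\qquad F=\sum_j\cosh\kappa Q_j,\qquad F_e=\sum_{j\in B_e}\cosh\kappa Q_j .
$$

Let $\mathcal D$ be the space of vectors for which all the norms $\|e^{a\sum_j|Q_j|}\xi\|$, $a>0$, are finite. It contains $S\psi_0$ and all coherent states. Displacements are bounded and strongly continuous in each of these norms. The Dyson series for $\varphi$ therefore converges in each of them, which justifies the differentiations below.

We begin with one mode and $Q=b+b^\dagger$. Let $\beta(s)=\gamma e^{is}$ with $\gamma\in\{g,\sqrt2g\}$. Let $\mathcal I$ be any interval of length at most one, and let $|h|,|\dot h|\le J$. We wish to bound

$$
G=\int_{\mathcal I}h(s)\,[D(\beta(s)),\cosh\kappa Q]\,ds .\tag{11}
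$$

The Baker–Campbell–Hausdorff formula gives

$$
[D(\beta),e^{\kappa Q}]=-2\sinh(\kappa\operatorname{Re}\beta)\,e^{(\beta+\kappa)b^\dagger+(\kappa-\bar\beta)b}.
$$

For coherent states $|\alpha\rangle$ and $|\alpha'\rangle$, put

$$
p=\alpha'+\alpha,\qquad y=\alpha'-\alpha,\qquad\zeta=\kappa\,[\operatorname{Re}p+i\operatorname{Im}(\beta-y)].
$$

Normal ordering the exponential and averaging over $\pm\kappa$, we find

$$
\begin{aligned}
\langle\alpha'|G|\alpha\rangle&=-2e^{(\kappa^2-\gamma^2)/2}\langle\alpha'|\alpha\rangle\int_{\mathcal I}a(s)\,e^{i\gamma|p|\sin(s-\arg p)}\,ds,\\
a(s)&=h(s)\sinh(\kappa\operatorname{Re}\beta)\,\sinh(\zeta)\,e^{\operatorname{Re}(\beta\bar y)} .
\end{aligned}\tag{12}
$$

The factor $\sinh(\kappa\operatorname{Re}\beta)$ and its derivative are bounded by $C\kappa$. For the next factor we use

$$
|\sinh\zeta|\le\min\{1,|\zeta|\}\cosh\operatorname{Re}\zeta\le|\zeta|^{1/2}\cosh\operatorname{Re}\zeta,\qquad|\partial_s\sinh\zeta|\le\kappa\gamma\cosh\operatorname{Re}\zeta .
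$$

Since $|\zeta|\le\kappa(|p|+|y|+\gamma)$, it follows that

$$
|a|+|\dot a|\le C\kappa^{3/2}(1+|p|)^{1/2}(1+|y|)^{3/2}e^{\gamma|y|}\cosh(\kappa\operatorname{Re}p).\tag{13}
$$

Van der Corput's lemma [16] bounds $|\int e^{i\rho f}|$ over an interval by $c_k\rho^{-1/k}$ when $|f^{(k)}|\ge1$, with $f'$ also required to be monotone if $k=1$. Split $\mathcal I$ at the points where $s-\arg p$ is a multiple of $\pi/4$. After rescaling the phase by $\sqrt2$, the lemma applies on each piece with $k=1$ or $k=2$. The phase factor in Eq. (12) therefore integrates to at most $C(1+|p|)^{-1/2}$ over every subinterval of $\mathcal I$.

After one integration by parts, this decay cancels the growth in $|p|$ in Eq. (13). Using $|\langle\alpha'|\alpha\rangle|=e^{-|y|^2/2}$ and the log-convexity of $\cosh$, we get

$$
|\langle\alpha'|G|\alpha\rangle|\le C\kappa^{3/2}e^{-|\alpha'-\alpha|^2/4}\sqrt{\cosh(2\kappa\operatorname{Re}\alpha')\cosh(2\kappa\operatorname{Re}\alpha)} .
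$$

Now insert the coherent-state resolution of the identity on both sides of $G$ and apply Young's convolution inequality. The resulting weighted integrals are evaluated by

$$
\int\frac{d^2\alpha}\pi\cosh(2\kappa\operatorname{Re}\alpha)\,|\alpha\rangle\langle\alpha|=e^{\kappa^2/2}\cosh\kappa Q,\tag{14}
$$

which follows from $e^{\kappa b}e^{\kappa b^\dagger}=e^{\kappa^2/2}e^{\kappa Q}$. The argument is unchanged if $\langle\alpha|\xi\rangle$ takes values in an auxiliary Hilbert space.

**Lemma 4 (Time-averaged commutator).** *The operator in Eq. (11) satisfies, for all $\xi,\xi'\in\mathcal D$,*

$$
|\langle\xi|G|\xi'\rangle|\le C\kappa^{3/2}\,\|(\cosh\kappa Q)^{1/2}\xi\|\,\|(\cosh\kappa Q)^{1/2}\xi'\| .
$$

We return to the lattice. For $\tau_0\le\tau\le\tau_0+1$, define

$$
G_e(\tau)=i\int_{\tau_0}^\tau[K_e(s),F]\,ds=iV_e\otimes\int_{\tau_0}^\tau h_e(s)[W_e(s),F_e]\,ds .
$$

We claim that

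$$
|\langle\xi|G_e(\tau)|\xi'\rangle|\le C\kappa^{3/2}\|F_e^{1/2}\xi\|\,\|F_e^{1/2}\xi'\| .\tag{15}
$$

If $B_e$ is empty, then $G_e=0$. If $B_e$ has one element, Eq. (15) is Lemma 4, because $\theta$ and the sign of $\delta_{ej}$ only shift $s$.

If $B_e=\{j,k\}$, introduce the independent modes $c_\pm=(\delta_{ej}b_j\pm\delta_{ek}b_k)/\sqrt2$, with quadratures $Q_\pm$ at angle $\theta$. Then $W_e(s)$ displaces $c_+$ by $\sqrt2ge^{is}$ and leaves $c_-$ alone, while

$$
F_e=2\cosh(\kappa Q_+/\sqrt2)\,\cosh(\kappa Q_-/\sqrt2).
$$

The second factor commutes with $W_e$ and can be absorbed into $\xi$ and $\xi'$. Lemma 4 for the mode $c_+$, with parameter $\kappa/\sqrt2$, then gives Eq. (15).

Write $\langle\cdot\rangle_\tau$ for expectation values in $\varphi(\tau)$. Differentiating $\langle F-\sum_eG_e\rangle_\tau$ and integrating again yields the exact identity

$$
\langle F\rangle_\tau=\langle F\rangle_{\tau_0}+\sum_e\langle G_e(\tau)\rangle_\tau-i\sum_{e,e'}\int_{\tau_0}^\tau\big\langle[K_{e'}(s),G_e(s)]\big\rangle_s\,ds .\tag{16}
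$$

The commutator vanishes unless $[V_{e'},V_e]\ne0$ or $B_{e'}\cap B_e\ne\emptyset$. This leaves at most $3z$ values of $e'$ for each $e$.

Each $W_{e'}$ shifts a quadrature by at most $2g$, and $\cosh(x+x')\le e^{|x'|}\cosh x$. Hence $\|F_e^{1/2}K_{e'}\xi\|\le Je^g\|F_e^{1/2}\xi\|$, and the same holds for $K_{e'}^\dagger$. By Eq. (15), every term with index $e$ in Eq. (16) is thus bounded by $C\kappa^{3/2}\langle F_e\rangle$ at the relevant time.

Let $F_*$ be the maximum of $\langle F\rangle_\tau$ on $[\tau_0,\tau_0+1]$. Since $\sum_eF_e\le zF$, we conclude that

$$
F_*\le\langle F\rangle_{\tau_0}+C\kappa^{3/2}F_* .
$$

Choose $\kappa_0\le1$ with $C\kappa_0^{3/2}\le1/2$. Solving for $F_*$ gives the short-time estimate.

**Lemma 5 (Short-time growth of the weight).** *For $0<\kappa\le\kappa_0$, every $\theta$, and $0\le\tau-\tau_0\le1$,*

$$
\langle F\rangle_\tau\le e^{C\kappa^{3/2}}\langle F\rangle_{\tau_0}.
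$$

Iterating Lemma 5 gives $\langle F\rangle_t\le e^{C\kappa^{3/2}(t+1)}\langle F\rangle_0$. To pass from quadratures to occupations, we average over $\theta$. By Eq. (14), the average of $e^{\kappa^2/2}\cosh\kappa Q_j$ is $m(n_j)$, where

$$
m(\lambda)=\int_0^\infty I_0(2\kappa\rho)\,p_\lambda(\rho)\,d\rho,\qquad p_\lambda(\rho)=\frac{2\rho^{2\lambda+1}e^{-\rho^2}}{\lambda!},
$$

and $I_0$ is the modified Bessel function.

The operator $m(n_j)$ commutes with the free evolution. Also $S^\dagger Q_jS=Q_j+2gq_j\cos\theta$, so $S^\dagger m(n_j)S$ lies between $e^{-4g}m(n_j)$ and $e^{4g}m(n_j)$. For $\psi(t)=U(t)\psi_0$ we therefore have

$$
\sum_j\langle\psi(t)|m(n_j)|\psi(t)\rangle\le CNe^{C\kappa^{3/2}t}\max_{\lambda\le\Lambda_0}m(\lambda).\tag{17}
$$

The inequalities $\ln x\le x-1$ and $\lambda^\lambda e^{-\lambda}/\lambda!\le(\lambda+1)^{-1/2}$ show that the probability density $p_\lambda$ obeys

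$$
p_\lambda(\rho)\le2\big(1+|\rho-\sqrt\lambda|\big)e^{-(\rho-\sqrt\lambda)^2}.
$$

Since $\ln I_0$ is 1-Lipschitz, this gives $c\le m(\lambda)/I_0(2\kappa\sqrt\lambda)\le C$, with the lower bound following from Jensen's inequality.

Furthermore, $I_0(x)$ is increasing and is comparable to $e^x/\sqrt{1+x}$ on $x\ge0$. Hence $I_0(x+x')\ge c\,e^{x'/2}I_0(x)$ for $x,x'\ge0$. Markov's inequality now turns Eq. (17) into a tail bound.

**Corollary 6 (Long-time state truncation).** *For $d\ge0$, let $R_j$ project onto $\sqrt{n_j}\ge\sqrt{\Lambda_0}+d$. For $0<\kappa\le\kappa_0$ and $t\ge0$,*

$$
\sum_j\|R_jU(t)\psi_0\|^2\le CN\exp\big(C\kappa^{3/2}t-\kappa d\big).
$$

### C. Hamiltonian truncation

The truncated Hamiltonian is not of the form (10), so we use tail bounds for the exact evolution only. Suppose that $\sqrt{\widetilde\Lambda}\ge\sqrt{\Lambda_0}+d+2$, and now take

$$
Z_j=\min\Big\{1,\max\big\{0,\sqrt{\widetilde\Lambda}-\sqrt{n_j}\big\}\Big\},\qquad Z=\prod_jZ_j .
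$$

Between the levels $\lambda$ and $\lambda+1$, the value of $Z_j$ changes by at most $(\lambda+1)^{-1/2}$. It changes only if $\sqrt\lambda>\sqrt{\widetilde\Lambda}-2$. Since $\|A_\lambda\|\le2g\sqrt{\lambda+1}$,

$$
\|[H,Z_j]\|\le4g,\qquad[H,Z_j]=[H,Z_j]R_j .
$$

We also have $Z\psi_0=\psi_0$, $\|(I-Z)\psi\|\le\sum_j\|R_j\psi\|$, and

$$
\frac d{d\tau}\big(\widetilde U^\dagger Z\psi\big)=i\widetilde U^\dagger P_{\widetilde\Lambda}[H,Z]\psi .
$$

Expanding $[H,Z]$ as in Eq. (6) and applying Corollary 6, we find

$$
\|\psi(t)-\widetilde\psi(t)\|\le(1+4gt)\max_{\tau\le t}\sum_j\|R_j\psi(\tau)\|\le CN(1+t)\,e^{(C\kappa^{3/2}t-\kappa d)/2}.
$$

Put $T=1+t$ and $L_T=\ln(2NT/\epsilon)$. If $L_T\le T$, choose $\kappa=\kappa_0(L_T/T)^{2/3}$. The error is then at most $\epsilon$ once $d$ is a sufficiently large constant multiple of $L_T/\kappa=T^{2/3}L_T^{1/3}/\kappa_0$.

If $L_T>T$, then $t\le T^{2/3}L_T^{1/3}$, and we use Theorem 2 with $\chi=4g$ instead. Restoring $\omega$, we arrive at our second main result.

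**Theorem 7 (Subquadratic Hamiltonian truncation).** *Let $H(\tau)$ have the form (10) and satisfy conditions (a)–(d). There is a constant $C$, depending only on $g$, $J$ and $z$, such that for all $N$, $\Lambda_0$, $t\ge0$ and $0<\epsilon\le1$ one has $\mathcal E\le\epsilon$ whenever*

$$
\sqrt{\widetilde\Lambda}\ \ge\ \sqrt{\Lambda_0}+C\left[T^{2/3}\Big(\ln\frac{2NT}\epsilon\Big)^{1/3}+\Big(\ln\frac{2NT}\epsilon\Big)^{1/2}\right],\qquad T=1+\omega t .\tag{18}
$$

Up to logarithms, $\widetilde\Lambda=\mathcal O(\Lambda_0+T^{4/3})$ thus suffices in every spatial dimension. The cost of interaction-picture simulation scales with $t\sqrt{\widetilde\Lambda}$ [4, 17]. At fixed $\Lambda_0$, this quantity drops from $t^2$ to $t^{5/3}$.

### D. Optimality of the exponent

We now show that two sites are enough to attain the exponent in Eq. (18). Consider one fermion in the model

$$
H=-v(f_1^\dagger f_2+f_2^\dagger f_1)+\sum_{j=1,2}\big[b_j^\dagger b_j+gf_j^\dagger f_j(b_j+b_j^\dagger)\big],\qquad v,g>0 .\tag{19}
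$$

Describe the position of the fermion by Pauli operators, and set $b_\pm=(b_1\pm b_2)/\sqrt2$ and $\gamma=g/\sqrt2$. Then

$$
H=\big[n_++\gamma(b_++b_+^\dagger)\big]+\big[n_-+\gamma\sigma_z(b_-+b_-^\dagger)-v\sigma_x\big].
$$

The second bracket is the quantum Rabi model. On vectors of the form $\iota\xi=(|{\uparrow}\rangle\xi+|{\downarrow}\rangle(-1)^{n_-}\xi)/\sqrt2$, it acts on $\xi$ as the Jacobi matrix

$$
H_-=n_-+\gamma(b_-+b_-^\dagger)-v(-1)^{n_-}.
$$

Boutet de Monvel and Zielinski [15, Theorem 1.1] proved that the ordered eigenvalues $E_0\le E_1\le\cdots$ of this matrix satisfy

$$
E_n=n-\gamma^2-(-1)^nv\,\frac{\cos(4\gamma\sqrt n-\pi/4)}{\sqrt{2\pi\gamma}}\,n^{-1/4}+\mathcal O(n^{-1/2+\delta})\tag{20}
$$

for every $\delta>0$. Thus $H$ has eigenvectors $\Psi_{l,n}$ with energies $l-\gamma^2+E_n$. Appendix B shows that for even $n\to\infty$, uniformly in $l$,

$$
\Psi_{l,n}=S^\dagger|\sigma_x{=}1\rangle|n_+{=}l,\,n_-{=}n\rangle+o(1).\tag{21}
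$$

For large $n_0$, the cosine in Eq. (20) takes values above $1/2$ and below $-1/2$ at even integers in $[n_0,n_0+C\sqrt{n_0}]$. Over $\mathcal O(\sqrt{n_0})$ steps, $E_n-n$ therefore changes by at least $cn_0^{-1/4}$. Hence there are infinitely many even $n$ with

$$
\nu:=|E_{n+2}-E_n-2|\ge cn^{-3/4}.
$$

Fix such an $n$ and put $t=\pi/\nu\le Cn^{3/4}$. Let $\psi_\pm=(\Psi_{n+2,n}\pm\Psi_{n,n+2})/\sqrt2$. Up to a phase, $e^{-itH}$ maps $\psi_-$ to $\psi_+$.

We detect this beat with the observable

$$
O=f(M),\qquad M=\max\{n_1,n_2\},\qquad f(k)=\min\Big\{1,\ \max\Big\{0,\frac k{n+1}-1\Big\}^2\Big\}.
$$

The function $f$ has Lipschitz constant $2/(n+1)$ and is constant for $k\ge2n+2$. Hence $\|[b_j,O]\|=\mathcal O(n^{-1/2})$, and so $\|SOS^\dagger-O\|=\mathcal O(n^{-1/2})$.

On the subspace $n_1+n_2=2n+2$ we have $O=(n_1-n_2)^2/(2n+2)^2$, with $n_1-n_2=b_+^\dagger b_-+b_-^\dagger b_+$. Equation (21) then gives

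$$
\langle O\rangle_{\psi_+}-\langle O\rangle_{\psi_-}=2\operatorname{Re}\langle\Psi_{n,n+2}|O|\Psi_{n+2,n}\rangle=\frac{2(n+1)(n+2)}{(2n+2)^2}+o(1)\longrightarrow\frac12 .\tag{22}
$$

Let $\Delta=\lfloor n/20\rfloor$. Suppose that $\|(I-P_k)e^{-itH}P_{k-\Delta}\|\le1/10$ for every $k$ with $n+1\le k\le2n+1$. Then

$$
\|(I-P_k)\psi_+\|^2\le\|(I-P_{k-\Delta})\psi_-\|^2+0.21 .
$$

Now $O=\sum_{k=n+1}^{2n+1}[f(k+1)-f(k)](I-P_k)$ is a convex combination of these projectors. Summing over $k$ gives

$$
\langle O\rangle_{\psi_+}\le\langle f(M+\Delta)\rangle_{\psi_-}+0.21\le\langle O\rangle_{\psi_-}+0.31 ,
$$

which contradicts Eq. (22) for large $n$.

The supposition therefore fails for some $k$. With $\Lambda_0=k-\Delta$, Eq. (9) shows that $\mathcal E\le1/10$ forces $\widetilde\Lambda>k$. Thus $\sqrt{\widetilde\Lambda}-\sqrt{\Lambda_0}\ge c\sqrt n\ge c\,t^{2/3}$. By Theorem 2, this also forces $t\to\infty$ as $n\to\infty$.

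**Theorem 8 (Lower bound for the Holstein model).** *For the model (19) with any $v,g>0$, there are a constant $c>0$ and pairs $(\Lambda_0,t)$ with $t\to\infty$ such that every cutoff with $\mathcal E\le1/10$ satisfies*

$$
\sqrt{\widetilde\Lambda}\ge\sqrt{\Lambda_0}+c\,t^{2/3}.
$$

## IV. Conclusion

For the Hamiltonians studied in Ref. [5], the initial amplitude, the integrated coupling and the precision contribute additively to $\sqrt{\widetilde\Lambda}$, and we have determined the coefficient of each. For Holstein-type models, the contribution of time falls from $t$ to $t^{2/3}$. Even the two-site model requires this exponent in any bound that is uniform in $\Lambda_0$.

Some questions remain open. The states in Theorem 8 have a $\Lambda_0$ that grows with $t$, so we have not shown that $t^{4/3}$ levels are necessary when a large lattice starts near the phonon vacuum. We have not optimized the logarithm in Theorem 7 or evaluated its constant, so Theorem 2 is the one to use for concrete resource estimates. Finally, the proof of Eq. (15) relies on a common frequency and a common coupling strength. Dispersive or disordered phonons would need a different weight.

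## Appendix A: Weights for General Couplings

Equation (2) controls $H_w$ only on ranges of occupation numbers, so we localize it with a smooth partition of unity, as in the IMS method [12]. Let $\eta(u)=\cos(\pi u/2)$ for $|u|\le1$, and $\eta(u)=0$ otherwise. Then $\int\eta^2=1$ and $\int(\eta')^2=\pi^2/4$. Define

$$
u_\lambda=(\lambda+1)^{2/3},\qquad\eta_x=\sum_\lambda\eta(u_\lambda-x)\Pi_\lambda,
$$

$$
w_\lambda=\int_0^\infty\frac{\eta(u_\lambda-x)\,\eta(u_{\lambda+1}-x)}{(x+1)^{3/4}}\,dx .
$$

With these definitions,

$$
\sum_\lambda w_\lambda(A_\lambda+A_\lambda^\dagger)=\int_0^\infty\frac{\eta_xH_w\eta_x}{(x+1)^{3/4}}\,dx,\qquad\int_0^\infty\eta_x^2\,dx=I .
$$

On the range of $\eta_x$ we have $\sqrt{\lambda+1}\le(x+1)^{3/4}$. By Eq. (2), the expectation of the first integrand in a vector $\xi$ has modulus at most $\chi\|\eta_x\xi\|^2$. The Hermitian operator on the left therefore has norm at most $\chi$. Conjugation by $i^n$ sends $A_\lambda$ to $iA_\lambda$, which gives Eq. (3).

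For the lower bound on $w_\lambda$, put $\ell=u_{\lambda+1}-u_\lambda\le\frac23u_\lambda^{-1/2}$. Then

$$
\int\eta(u)\eta(u+\ell)\,du=1-\frac12\int[\eta(u+\ell)-\eta(u)]^2du\ge1-\frac{\pi^2\ell^2}8\ge1-\frac{\pi^2}{18u_\lambda}.
$$

Since $x+1\le u_\lambda+2$ on the support of the integrand, $w_\lambda\ge\vartheta_\lambda/\sqrt{\lambda+1}$ with

$$
\vartheta_\lambda=\Big(1+\frac2{u_\lambda}\Big)^{-3/4}\Big(1-\frac{\pi^2}{18u_\lambda}\Big)\ge\max\Big\{\frac16,\ 1-\frac{2.05}{u_\lambda}\Big\}.
$$

Finally, $2.05\sum_{\lambda\ge0}(\lambda+1)^{-7/6}\le2.05\times7<16$. This proves Eq. (4) with $c_0=8$.

## Appendix B: Eigenvectors of the Two-Site Model

Displacing the relative mode gives

$$
H':=D(\gamma)H_-D(\gamma)^\dagger+\gamma^2=n_--v\Sigma,\qquad\Sigma=D(2\gamma)(-1)^{n_-},
$$

where $\Sigma$ is Hermitian and unitary. For fixed $k\ge0$,

$$
|\Sigma_{n+k,n}|=\sqrt{\frac{n!}{(n+k)!}}\,(2\gamma)^ke^{-2\gamma^2}\big|L_n^{(k)}(4\gamma^2)\big|=\mathcal O(n^{-1/4}).
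$$

Here we used the Laguerre estimate $L_n^{(k)}(x)=\mathcal O(n^{k/2-1/4})$ for fixed $x>0$ [18, Theorem 8.22.1]. By Hermiticity, $\Sigma_{n+k,n}\to0$ for fixed negative $k$ as well.

Define $\xi_n=v\sum_{k\ne n}\Sigma_{kn}|k\rangle/(k-n)$. For every integer $k_0\ge1$,

$$
\|\xi_n\|^2\le v^2\sum_{0<|k-n|\le k_0}|\Sigma_{kn}|^2+\frac{v^2}{k_0^2},
$$

so $\xi_n\to0$. A direct calculation gives

$$
(H'-n)(|n\rangle+\xi_n)=-v\Sigma_{nn}|n\rangle-v\Sigma\xi_n\longrightarrow0 .
$$

By Eq. (20), for large $n$ exactly one eigenvalue of $H'$ lies within $1/2$ of $n$, namely $E_n+\gamma^2$. Its eigenvector is therefore $|n\rangle+o(1)$, for a suitable choice of phase.

For even $n$ we have $\iota D(-\gamma)|n\rangle=D_-(-\gamma\sigma_z)|\sigma_x{=}1\rangle|n\rangle$. The mode $b_+$ has the exact eigenvectors $D_+(-\gamma)|l\rangle$, and $S=D_+(\gamma)D_-(\gamma\sigma_z)$. Together these give Eq. (21).
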